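# A short proof of the Berthé–Kim gap theorem, and the optimality of seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthé and Kim constructed a rationally independent pair $(\alpha,\beta)$, not badly approximable, for which the points $n\alpha+m\beta \bmod 1$, $0\le n,m<N$, never have more than seven gap lengths. They also constructed a pair for which the number of gap lengths is unbounded. We give a short, self-contained proof of both statements from one pair of explicit series, without continued fractions. In a separate section we show that seven cannot be replaced by six, which answers a question of theirs.

## 1. Introduction

A finite subset of $\mathbb T=\mathbb R/\mathbb Z$ cuts $\mathbb T$ into open arcs, called its *gaps*. Let $G_N(\alpha,\beta)$ be the number of distinct gap lengths of
$$E_N(\alpha,\beta)=\{n\alpha+m\beta \bmod 1:\ 0\le n,m<N\}.$$
We call $(\alpha,\beta)$ *independent* if $1,\alpha,\beta$ are linearly independent over $\mathbb Q$. The pair is *badly approximable* if there is $c>0$ such that $\|n\alpha+m\beta\|\ge c\max(|n|,|m|)^{-2}$ for all integer pairs $(n,m)\neq(0,0)$. Here $\|\cdot\|$ is the distance to the nearest integer.

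### Known results

Geelen and Simpson [3] proved that $G_N\le N+3$. Boshernitzan and Dyson showed that $G_N$ is bounded for badly approximable pairs; a proof appears in [2]. Haynes and Marklof [5] used homogeneous dynamics to show that $G_N$ is unbounded for almost every pair, but their proof gives no example. Unbounded examples for other shapes of the index set are given in [2, §6] (triangles) and by Haynes [4] (rectangles of varying shape).

The main theorem of Berthé and Kim [1] gives effective constructions of:

1. an independent pair, not badly approximable, with $G_N\le7$ for all $N$;
2. an independent pair with $\limsup G_N=\infty$.

They ask whether some independent pair has $G_N\le 6$ for all $N$.

Their proof uses two different recursive constructions of continued fractions. For the first, they identify the neighbour map on an auxiliary rectangle, pass to a first-return map, and then insert further points. For the second, they determine the neighbour map in twelve cases and check that the proposed gap lengths sum to $1$. I know of no other proof of the full theorem.

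### What is new

We prove the Berthé–Kim theorem in the following explicit form.

**Theorem 1.** *Let*
$$\alpha=\sum_{k=1,3,5,\dots}2^{-5^k},\qquad \beta=\sum_{k=2,4,6,\dots}3^{-5^k}.$$

*(i) The pair $(\alpha,\beta)$ is independent and not badly approximable, and $G_N(\alpha,\beta)\le 7$ for all $N\ge1$.*

*(ii) The pair $(\alpha+\beta,\beta)$ is independent, and $\limsup_{N\to\infty}G_N(\alpha+\beta,\beta)=\infty$.*

Section 2 contains the whole proof and relies on no outside result. For (i), we replace one of the two numbers by a nearby rational. The resulting set has at most three gap lengths, and undoing the replacement spreads each of its points into a short arithmetic progression. For (ii), we list the points in one short arc starting at $0$. Neither part requires a description of the neighbour map on the whole set.

The alternating roles of $\alpha$ and $\beta$ and the count $7=1+3\cdot2$ already appear in [1]. The mechanism in (ii) is related to Boshernitzan's construction for triangles [2, Lemma 6.1]. Here the substitution $\alpha\mapsto\alpha+\beta$ supplies the slanted edge.

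Section 3, which is not needed for Theorem 1, answers the question of Berthé and Kim in the negative. To my knowledge this result is new.

**Theorem 2.** *Every independent pair satisfies $G_N\ge7$ for infinitely many $N$.*

## 2. Proof of Theorem 1

We use the classical three gap theorem. For completeness we include Liang's proof [6].

**Three gap theorem.** *If $\theta$ is irrational, then $\{m\theta \bmod 1:0\le m<N\}$ has at most three gap lengths.*

*Proof.* If $I$ is a gap, then so is $I+\theta$, unless $I$ has $(N-1)\theta$ as an endpoint or contains $-\theta$. At most three gaps are exceptional in this way. The arcs $I,I+\theta,I+2\theta,\dots$ are distinct, so they cannot all be gaps. Hence every gap is a translate of an exceptional one. ∎

### 2.1. The numbers

Put $q_0=1$. For $k\ge1$, put $q_k=2^{5^k}$ if $k$ is odd and $q_k=3^{5^k}$ if $k$ is even. Then, for all $k\ge0$,
$$\gcd(q_k,q_{k+1})=1,\qquad q_{k+1}\ge 4q_k^3. \tag{1}$$
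Let $\theta_k=\alpha$ for odd $k$ and $\theta_k=\beta$ for even $k$. Splitting off the tail $\varepsilon_k=1/q_{k+2}+1/q_{k+4}+\cdots$ of the series gives
$$\theta_k=\frac{p_k}{q_k}+\varepsilon_k,\qquad \gcd(p_k,q_k)=1,\qquad \frac1{q_{k+2}}<\varepsilon_k<\frac2{q_{k+2}}. \tag{2}$$
Here $p_0=0$, and for $k\ge1$ we have $p_k\equiv1$ modulo the prime dividing $q_k$.

Suppose that $a\alpha+b\beta\in\mathbb Z$ with $a,b\in\mathbb Z$. For odd $k$, the number $q_kq_{k+1}(a\varepsilon_k+b\varepsilon_{k+1})$ is an integer. It tends to $0$, so it vanishes for large odd $k$. Since $\varepsilon_{k+1}/\varepsilon_k\to0$, we get $a=0$, and then $b=0$. Thus $(\alpha,\beta)$ is independent, and so is $(\alpha+\beta,\beta)$.

Also $q_k^2\|q_k\theta_k\|<2q_k^3/q_{k+2}\to0$, so $(\alpha,\beta)$ is not badly approximable.

### 2.2. At most seven lengths

Given $N\ge1$, choose $k\ge0$ with $q_k\le N<q_{k+1}$. Write $p=p_k$, $q=q_k$, $Q=q_{k+1}$, $\varepsilon=\varepsilon_k$ and $\theta=\theta_{k+1}$. Since $E_N(\alpha,\beta)$ is symmetric in $\alpha$ and $\beta$, it consists of the points
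$$\Big(\frac{np}{q}+m\theta\Big)+n\varepsilon,\qquad 0\le n,m<N. \tag{3}$$
As $N\ge q$, the bracket runs over the whole set
$$C=\{j/q+m\theta \bmod 1:\ 0\le j<q,\ 0\le m<N\}.$$
This set is the preimage of $\{mq\theta \bmod 1:0\le m<N\}$ under the map $x\mapsto qx$ of $\mathbb T$. So *$C$ has at most three gap lengths.*

Moreover, *every gap of $C$ is longer than $N\varepsilon$.* Indeed, by coprimality, the points $j/q+mp_{k+1}/Q$ with $0\le j<q$ and $0\le m<N$ are distinct multiples of $1/(qQ)$ in $\mathbb T$. We obtain $C$ by moving each of them forward by $m\varepsilon_{k+1}<N\varepsilon$. The claim follows because
$$2N\varepsilon<\frac{4Q}{q_{k+2}}\le\frac1{Q^2}<\frac1{qQ}.$$

Consequently the points (3) form clusters. There is one cluster for each point of $C$, and it ends before the next point of $C$. Within a cluster, $m$ is fixed and $n$ runs through one residue class modulo $q$ in $[0,N)$. So every gap inside a cluster has length $q\varepsilon$.

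Any other gap runs from the last point of a cluster, with indices $(n,m)$, to the first point of the next, with indices $(n',m')$. Here $N-q\le n<N$ and $0\le n'<q$. The length of this gap is
$$g+(n'-n)\varepsilon,$$
where $g$ is a gap length of $C$ satisfying
$$g\equiv (n'-n)\frac pq+(m'-m)\theta \pmod 1.$$
Since $\theta$ is irrational and $\gcd(p,q)=1$, the number $g$ determines $n'-n$ modulo $q$. Since $-N<n'-n<2q-N$, each $g$ allows at most two values of $n'-n$. Therefore
$$G_N(\alpha,\beta)\le 1+3\cdot2=7.$$
This proves (i).

### 2.3. Unboundedly many lengths

Let $k\ge2$ be even, and write $q=q_k$, $Q=q_{k+1}$, $\varepsilon=\varepsilon_k$ and $\varepsilon'=\varepsilon_{k+1}$. Let $J$ be a positive integer with $4Jq^2Q^2\le q_{k+2}$. By (1), the choice $J=q$ is allowed. Put $N=JqQ$. Then (1) and (2) give
$$N\varepsilon'<\frac{2q_{k+2}}{q_{k+3}}<\varepsilon,\qquad 2N\varepsilon<\frac{4N}{q_{k+2}}\le\frac1{qQ}. \tag{4}$$

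Setting $s=n+m$, we can write the points of $E_N(\alpha+\beta,\beta)$ as
$$s\beta+n\alpha=\Big(\frac{sp_k}{q}+\frac{np_{k+1}}{Q}\Big)+(s\varepsilon+n\varepsilon'),\qquad 0\le n<N,\quad n\le s<n+N.$$
The first bracket is a multiple of $1/(qQ)$. It is an integer exactly when $q\mid s$ and $Q\mid n$. By (4), the second bracket lies in $[0,1/(qQ))$. So the points in the arc $[0,1/(qQ))$ are exactly
$$s\varepsilon+n\varepsilon'\qquad\text{with}\qquad q\mid s,\quad Q\mid n,\quad 0\le n<N,\quad n\le s<n+N.$$
Since $N\varepsilon'<\varepsilon$, they occur in the lexicographic order of the pairs $(s,n)$.

Let $s$ be any of the $J$ multiples of $qQ$ in $[0,N)$. The pairs $(s,s)$ and $(s+q,0)$ both satisfy the conditions above, and no such pair lies between them. They therefore bound a gap of length
$$q\varepsilon-s\varepsilon'.$$
These $J$ lengths are distinct, so $G_N(\alpha+\beta,\beta)\ge J$. Taking $J=q_k$ and letting $k\to\infty$ proves (ii). ∎

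**Remark.** The proof works for any sequence with $q_0=1$ that satisfies (1) and whose further terms are alternately powers of $2$ and of $3$. Given a positive function $\psi(N)\to\infty$, we may first choose $J$ with $\psi(JqQ)\ge qQ$ and then choose $q_{k+2}$ large enough. Part (i) still holds, and now $G_N(\alpha+\beta,\beta)\ge N/\psi(N)$ for infinitely many $N$. This nearly matches the upper bound $N+3$ of [3].

## 3. Seven is optimal: proof of Theorem 2

Now let $(\alpha,\beta)$ be any independent pair. As in [5, 7], we work with the lattice
$$L=\{(x,y,h):\ x,y\in\mathbb Z,\ h\in x\alpha+y\beta+\mathbb Z\}\subset\mathbb R^3,$$
which has determinant $1$. For $w=(x,y,h)$, call $|w|=\max(|x|,|y|)$ its *size* and $h(w)=h$ its *height*. By independence, the height is injective on $L$.

The seven lengths will come from the seven nonzero classes of $L/2L$. This imitates Voronoi's parity argument for the facets of the Voronoi cell of a lattice.

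Each nonzero class $c$ contains vectors of size at most $1$ and positive height. For $N\ge1$, let $w_c(N)$ be the vector of least positive height among the vectors in $c$ of size at most $N$. Call $N\ge2$ a *record time* for $c$ if $w_c(N)\ne w_c(N-1)$. In that case $w_c(N)$ has size exactly $N$, and its height is smaller than that of $w_c(N-1)$.

**Lemma 3.** *If $N\ge2$ is not a record time for $c$, then $h(w_c(N))$ is a gap length of $E_N(\alpha,\beta)$.*

*Proof.* Put $w=w_c(N)$, so that $|w|\le N-1$. Let $P$ be the set of vectors in $L$ with $0\le x,y\le N-1$. Their heights form the preimage of $E_N$ in $\mathbb R$.

Choose $a\in L$ such that the first two coordinates of $2a+w$ lie in $\{N-1,N\}$. The first two coordinates of $a$ and of $a+w$ are then integers in $[0,N-\frac12]$, so $a,a+w\in P$.

Suppose that some $e\in P$ has $h(a)<h(e)<h(a+w)$. Then $w'=2e-(2a+w)$ lies in $c$, has size at most $N$, and satisfies $0<|h(w')|<h(w)$. One of $\pm w'$ contradicts the definition of $w$. ∎

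It therefore suffices to find infinitely many integers that are not record times for any class. We need the following observation.

$(*)$ *As $N\to\infty$, any collinear set of vectors in $L$ with $|w|\le2N$ and $|h(w)|\le1/N$ has $o(N)$ elements, uniformly in the line.*

To see this, let $r_N$ be the least size of a nonzero vector in $L$ with $|h|\le2/N$. By independence, $r_N\to\infty$, and the set has at most $1+4N/r_N$ elements.

The next lemma is in the spirit of Jarník's classical results on uniform approximation.

**Lemma 4.** *For each $0<\delta<1$, the set*
$$B(N,\delta)=\{w\in L:\ |w|\le N,\ |h(w)|\le\delta/N\}$$
*spans $\mathbb R^3$ for infinitely many $N$.*

*Proof.* By averaging, some arc of length $\delta/N$ contains at least $\delta N$ of the $N^2$ points of $E_N$. Subtracting one of these points from each of them gives $\#B(N,\delta)\ge\delta N$. By $(*)$, for each $\delta$ the set $B(N,\delta)$ spans at least a plane when $N$ is large.

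Suppose that, for some $\delta$, it spans exactly a plane $\Pi_N$ for all large $N$. Since $B(N,\delta/2)\subset B(N,\delta)\cap B(N+1,\delta)$, the plane $\Pi_N$ is eventually a fixed plane $\Pi$. Let $\nu$ be the cross product of a basis of the lattice $\Pi\cap L$.

For any $0<\gamma<\delta$ and large $N$, there are linearly independent $u,v\in B(N,\gamma)\subset\Pi$. Then $u\times v$ is a nonzero integer multiple of $\nu$, and its first two coordinates are at most $2\gamma$ in absolute value. Letting $\gamma\to0$ shows that the first two coordinates of $\nu$ vanish. So $\Pi=\{h=0\}$, which contradicts the injectivity of the height. ∎

*Proof of Theorem 2.* Let $\delta=10^{-5}$. By Lemma 4, there are arbitrarily large $M$ such that $B(M,\delta)$ contains linearly independent vectors $b_1,b_2,b_3$. Put $N=3M$ and $H=3\delta/M=9\delta/N$.

Reducing modulo $2b_1,2b_2,2b_3$, we find in each nonzero class $c$ a vector $\sum t_ib_i$ with real coefficients $|t_i|\le1$. This vector has size at most $N$ and satisfies $0<|h|\le H$. Hence $h(w_c(N))\le H$.

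Suppose that every integer $n\in(N,2N]$ is a record time for some class. Each record vector $w_c(n)$ satisfies one of the four equations $x=\pm n$, $y=\pm n$. So there is a set $W$ of at least $N/28$ record vectors that share both the class and the equation. Exchanging $\alpha$ and $\beta$ if necessary, we may assume that the equation concerns $x$.

List $W$ by increasing $n$. Along this list:

- $x$ is strictly monotone and varies by at most $N$;
- $h$ decreases and stays in $(0,H]$;
- $|y|\le2N$.

Cut the list into consecutive blocks, closing each block as soon as it is not collinear. The leftover at the end is collinear, so by $(*)$ it has $o(N)$ elements.

Consider a closed block $w_1,\dots,w_\ell$, where necessarily $\ell\ge3$. Let $X$ and $Z$ be the amounts by which $x$ and $h$ vary in it. The vectors $u=w_{\ell-1}-w_1$ and $v=w_\ell-w_1$ are linearly independent, so some $b_i$ lies outside their span. The segment from $w_1$ to $w_{\ell-1}$ contains at least $\ell-1$ lattice points, so $u$ is a lattice vector multiplied by an integer at least $\ell-2$. Thus
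$$|\det(u,v,b_i)|\ge\ell-2\ge\ell/3.$$

On the other hand, the coordinates of $u$ and $v$ are bounded in absolute value by $(X,4N,Z)$, and those of $b_i$ by $(N,N,H)$. Expanding the determinant and using $Z\le H$ gives
$$|\det(u,v,b_i)|\le 2\,(4NHX+NXZ+4N^2Z)\le 10NHX+8N^2Z.$$

By monotonicity, the values of $X$ over all blocks sum to at most $N$, and those of $Z$ sum to at most $H$. Summing over the blocks, we obtain
$$\frac N{28}\le\#W\le 54N^2H+o(N)=486\,\delta N+o(N).$$
This is false for large $N$.

Hence, for arbitrarily large $N$, some $n\in(N,2N]$ is not a record time for any class. By Lemma 3, the seven distinct numbers $h(w_c(n))$ are then gap lengths of $E_n(\alpha,\beta)$. ∎

In particular, the pair of Theorem 1(i) has exactly seven gap lengths for infinitely many $N$.

## References

[1] V. Berthé and D. H. Kim, *Some constructions for the higher-dimensional three-distance theorem*, Acta Arith. 184 (2018), 385–411; arXiv:1806.02721.

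[2] P. M. Bleher, Y. Homma, L. L. Ji, R. K. W. Roeder and J. D. Shen, *Nearest neighbor distances on a circle: multidimensional case*, J. Stat. Phys. 146 (2012), 446–465.

[3] J. F. Geelen and R. J. Simpson, *A two-dimensional Steinhaus theorem*, Australas. J. Combin. 8 (1993), 169–197.

[4] A. Haynes, *Gaps theorems for linear forms with cubic coefficients*, arXiv:2610.07471 (2026).

[5] A. Haynes and J. Marklof, *Higher dimensional Steinhaus and Slater problems via homogeneous dynamics*, Ann. Sci. Éc. Norm. Supér. 53 (2020), 537–557.

[6] F. M. Liang, *A short proof of the $3d$ distance theorem*, Discrete Math. 28 (1979), 325–326.

[7] J. Marklof and A. Strömbergsson, *The three gap theorem and the space of lattices*, Amer. Math. Monthly 124 (2017), 741–745.
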